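\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathsf Q}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf\Large Moments along phase space trajectories:\\[2mm] the sharp regularity threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1.5cm
\begin{abstract}
A quantum state splits into a classical trajectory and a quantum correction if its moments of degree $k$ about the trajectory are $O(\hbar^{k/2})$. The Schr\"odinger evolution is known to preserve this condition in all degrees for smooth subquadratic Hamiltonians, and in degree two for Lipschitz forces. We determine exactly which degrees are preserved by all subquadratic potentials with $r\ge2$ derivatives. They are the degrees $k\le\min(4r-3,\,2r+4)$, with the value $2r+4$ excluded when $r$ is not an integer. Thus a Lipschitz force preserves five moments, and in general no more. The probability of leaving the classical trajectory is $O(\hbar^{2r-3/2})$, even if the potential is regular only near the trajectory, and this rate is optimal.
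\end{abstract}
\end{titlepage}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A classical particle occupies one point of phase space, whereas a quantum state is spread over distances of at least $\sqrt\hbar$. One way to relate the two is to follow the state in a frame that moves along a classical trajectory $c(t)$. N\"olle \cite{No} calls such a frame a trajectory gauge. His main result says that if all moments of degree $k$ about $c(0)$ are $O(\hbar^{k/2})$, then the same holds about $c(t)$ at later times. Expectation values then consist of their classical value and corrections ordered by powers of $\sqrt\hbar$. His derivation is formal and uses the whole Taylor series of the Hamiltonian.

\bigskip

Several rigorous results are available. Hepp \cite{He}, Hagedorn \cite{Ha}, and Combescure and Robert \cite{CR} approximate wave packets in norm. For potentials of class $C^r$, Hagedorn's expansion has error $O(\hbar^{(r-2)/2})$. For very rough potentials there are convergence theorems without a rate \cite{LP,AF}. Closest to our question are two results on moments. Golse and Paul \cite{GP} control degree two when the force is Lipschitz. Cotler and Hern\'andez \cite[Proposition 1.4]{CH} control all degrees for smooth subquadratic Hamiltonians, which proves N\"olle's statement in that class. Their commutator argument takes at least $k/2$ derivatives of the Hamiltonian to reach an even degree $k$. None of these results determines how many derivatives a given degree requires.

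\bigskip

In this note we answer that question for $H=\frac12|p|^2+V(q)$ in any dimension. A potential with $r\ge2$ derivatives preserves the degrees
\begin{equation}\label{range}
k\le\min(4r-3,\ 2r+4),
\end{equation}
where $k=2r+4$ is allowed only for integer $r$. Every other degree can fail, already for a coherent state, and for $r<2$ all degrees can fail. Under the hypothesis of Golse and Paul we obtain five moments in place of two. For a potential with three derivatives we obtain nine. We also show that the particle leaves its trajectory with probability $O(\hbar^{2r-3/2})$. For comparison, the second moment gives $O(\hbar)$, and Hagedorn's error bound gives $O(\hbar^{r-2})$.

\bigskip

Two effects account for the gain. A wave scattered by the fine structure of $V$ has a different velocity from the packet and quickly leaves it, which is worth half a derivative. In addition, energy conservation suppresses large momentum transfers. The tools with which we exploit this are known ones. We regularize the potential at the scale of the packet, as in the theory of equations with rough coefficients \cite{Sm,CNR}. We use local smoothing, proved for subquadratic potentials by Yajima \cite{Ya1}, with an escape function of the kind used by Doi \cite{Do}. We also use Bony's paraproduct \cite{Bo}, and conservation of energy as in the theory of invariant domains \cite{RS}.

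\bigskip

Sections \ref{sec:states} to \ref{sec:filtration} set up the gauge and the norms. Sections \ref{sec:smooth} and \ref{sec:rough} contain the estimates, and Section \ref{sec:limit} the main theorems, whose consequences are drawn in Section \ref{sec:interpretation}. Three sections of examples follow. The first two prove optimality, and the third treats Kepler orbits of the hydrogen atom. Appendix A collects the symbol calculus. Appendix B extends the bound on the fifth moment to the Ehrenfest time.

\section{States and moments}\label{sec:states}

Let $0<\hbar\le1$ and $\eps=\sqrt\hbar$. We write $\jb x=(1+|x|^2)^{1/2}$ and $D=-i\nabla$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. For $r=l+\gamma$ with $l\in\mathbb N$ and $0<\gamma\le1$ put
\[
[V]_r=\sup_{x\ne x'}\frac{|\nabla^lV(x)-\nabla^lV(x')|}{|x-x'|^\gamma}.
\]
For $r\ge2$, let $\mathcal V^r$ be the class of real $V\in C^l(\R^n)$ with $[V]_2+[V]_r<\infty$. Thus $\mathcal V^2$ consists of the potentials with Lipschitz force. To keep track of endpoints we write
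\[
k\preceq k'\quad\text{for}\quad
\begin{cases}k\le k'&\text{if $r$ is an integer},\\ k<k'&\text{otherwise.}\end{cases}
\]

For $V\in\mathcal V^r$ we have $|V|\le C\jb x^2$. By the Faris--Lavine theorem $\hat H=-\frac{\hbar^2}2\Delta+V$ is essentially self-adjoint on $C_c^\infty$. We put $\psi(t)=e^{-it\hat H/\hbar}\psi(0)$.

The coherent state at $y=(q,p)$ and the Husimi density of $\psi$ are
\[
\varphi_y(x)=(\pi\hbar)^{-n/4}e^{-|x-q|^2/2\hbar+ip\cdot(x-q)/\hbar},\qquad
Q_\psi(y)=(2\pi\hbar)^{-n}|\langle\varphi_y,\psi\rangle|^2 .
\]
The total mass of $Q_\psi$ is $\|\psi\|^2$. For real $k>0$ we define the moment of degree $k$ about $y_0$ by
\[
M_k(\psi;y_0)=\int\big(\hbar+|y-y_0|^2\big)^{k/2}Q_\psi(y)\,dy .
\]
A family of unit vectors depending on $\hbar$ \emph{splits to degree $k$} at $y_0$ if $M_k=O(\hbar^{k/2})$. It then splits to all lower degrees. Coherent states split to every degree. We say that $V$ \emph{preserves degree $k$} if splitting to degree $k$ at $c(0)$ implies splitting to degree $k$ at $c(t)$, uniformly for $0\le t\le T$, for every classical trajectory $c$ and every $T$.

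\section{The rescaled trajectory gauge}\label{sec:gauge}

Let $c(t)=(q(t),p(t))$ be a $C^1$ curve, and let $\dot{\mathcal A}=p\cdot\dot q-H(c)$. The \emph{profile} $u$ of $\psi$ is defined by the unitary substitution
\[
\psi\big(t,q(t)+\eps x\big)=\eps^{-n/2}e^{i\mathcal A(t)/\hbar+ip(t)\cdot x/\eps}\,u(t,x).
\]
This is the transformation of \cite{He,No}, up to a phase and a dilation. It turns $\hat H-H(c(t))$ into
\begin{equation}\label{L}
L(t)=\eps\big(p\cdot D+\nabla V(q)\cdot x\big)+\eps^2K(t),\qquad K(t)=\tfrac12D^2+W(t,x),
\end{equation}
where
\[
W(t,x)=\eps^{-2}\big(V(q+\eps x)-V(q)-\eps\nabla V(q)\cdot x\big).
\]
The Schr\"odinger equation becomes
\[
i\partial_tu=Ku+\eps^{-1}\big((p-\dot q)\cdot D+(\dot p+\nabla V(q))\cdot x\big)u .
\]
From now on $c$ solves Hamilton's equations. Then $H(c(t))$ is constant and
\begin{equation}\label{profile}
i\partial_tu=K(t)u .
\end{equation}
The function $W$ and its gradient vanish at $x=0$, and
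\[
[W]_2=[V]_2,\qquad [W]_r=\eps^{r-2}[V]_r .
\]

We separate $W$ into a smooth and a rough part. Fix a real radial $\theta\in C_c^\infty$ with $\theta=1$ for $|\xi|\le1$ and $\theta=0$ for $|\xi|\ge2$. Let $P_{\le j}=\theta(2^{-j}D)$ and $P_j=P_{\le j}-P_{\le j-1}$, and write
\[
W=W_0+B,\qquad W_0=P_{\le0}W,\qquad B=\sum_{j\ge1}B_j,\qquad B_j=P_jW .
\]
Since $\nabla^2W$ is bounded,
\begin{equation}\label{W0}
|W_0|\le C\jb x^2,\qquad|\nabla W_0|\le C\jb x,\qquad|\partial^\alpha W_0|\le C_\alpha\quad(|\alpha|\ge2).
\end{equation}
All moments of the kernel of $P_j$ vanish, so Taylor's formula gives
\begin{equation}\label{Bj}
\|B_j\|_{L^\infty}\le C\eps^{r-2}2^{-jr}.
\end{equation}

Times lie in a fixed interval $[0,T]$. Constants may depend on $n$, $T$, $[V]_2$, $[V]_r$ and the exponents involved. They never depend on $\hbar$, and they depend on the trajectory only where this is said.

\section{The weighted filtration}\label{sec:filtration}

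We replace the formal filtration of \cite{No} by a scale of norms. Let $z=(x,\xi)\in\R^{2n}$ and $\Lambda=\jb z$. Let $\Q_u(z)$ be the Husimi density of $u$ formed with $\hbar=1$. A \emph{weight} is a positive continuous function with $m(z)\le C\jb{z-z'}^Nm(z')$ for some $C$ and $N$. It defines a space $X_m$ of tempered distributions by
\[
\|u\|_m^2=\int m^2\,\Q_u\,dz<\infty .
\]
For $m=\Lambda^s$ we write $\Sigma^s$ and $\|u\|_{(s)}$. The Husimi measure of $\psi(t)$ is the image of that of $u(t)$ under $z\mapsto c(t)+\eps z$. Hence
\begin{equation}\label{dictionary}
M_k\big(\psi(t);c(t)\big)=\hbar^{k/2}\,\|u(t)\|_{(k/2)}^2 .
\end{equation}

Let $S(m)$ be the class of smooth $b$ with $|\partial^\alpha b|\le C_\alpha m$ for all $\alpha$. Let $\Op(b)$ be the Weyl quantization with $\hbar=1$. We use three standard rules, recalled in Appendix A. Their constants depend only on the constants in the definitions of the weights and symbol classes.
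\begin{itemize}
\item[(C1)] The Schwartz space $\mathcal S$ is dense in $X_m$, and the dual of $X_m$ is $X_{1/m}$ with an equivalent norm. If $b\in S(m')$, then $\Op(b):X_{m'm}\to X_m$ is bounded.
\item[(C2)] If $b_i\in S(m_i)$, then $\Op(b_1)\Op(b_2)\in\Op S(m_1m_2)$. Its symbol differs from the sum of the first $N$ terms of the Moyal series $b_1b_2+\frac1{2i}\{b_1,b_2\}+\dots$ by an element of $S(m)$, provided that each pair $(\partial_\xi^\alpha\partial_x^{\alpha'}b_1,\ \partial_x^\alpha\partial_\xi^{\alpha'}b_2)$ with $|\alpha|+|\alpha'|=N$ lies in some $S(m')\times S(m'')$ with $m'm''\le m$.
\item[(C3)] If $m=m_1(x)m_2(\xi)$ with $m_i\in S(m_i)$, then $\|u\|_m\asymp\|m_1(x)m_2(D)u\|$.
\end{itemize}
Here $\{b_1,b_2\}=\partial_\xi b_1\cdot\partial_xb_2-\partial_xb_1\cdot\partial_\xi b_2$. Rule (C1) gives
\begin{equation}\label{form}
|\langle u,\Op(b)u\rangle|\le C\|u\|_m^2\qquad\text{for }b\in S(m^2),
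\end{equation}
and (C3) gives $\|u\|_{(s)}\asymp\|\jb x^su\|+\|u\|_{H^s}$. So if a family splits to degree $k$, every centered monomial of degree $l\le k$ in position and momentum has expectation $O(\hbar^{l/2})$. For even $k$ the converse holds too. N\"olle's condition, read as a bound, is therefore splitting to all degrees.

\bigskip

We shall need weights whose growth changes at macroscopic distance from the trajectory, that is, at $\Lambda\sim1/\eps$. For $0\le\sigma\le s$ and $\rho\ge1$ let
\begin{gather*}
\omega(\rho)=\rho^s(1+\eps\rho)^{\sigma-s},\\
\Omega=\omega(\Lambda),\qquad\Omega_1=\omega(\jb x),\qquad\Omega_2=\omega(\jb\xi).
\end{gather*}
Then $\sigma\le\rho\omega'/\omega\le s$ and $|\omega^{(l)}|\le C_l\,\omega\rho^{-l}$. It follows that $\Omega,\Omega_1,\Omega_2$ are weights, uniformly in $\eps$, and that each belongs to its own symbol class. Moreover,
\begin{equation}\label{weights}
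\Omega\asymp\Omega_1+\Omega_2,\qquad2^{-s}\Lambda^\sigma\le\Omega\le\Lambda^s,\qquad\nabla(\Omega^{\pm2})\in S(\Omega^{\pm2}/\Lambda).
\end{equation}
The gain of half a derivative will be measured by the weight
\[
\kappa=\jb x^{-a}\jb\xi^{1/2},\qquad\tfrac12<a\le1 .
\]

\section{The smooth part}\label{sec:smooth}

A real potential that satisfies \eqref{W0}, and is continuous in $t$ together with its $x$-derivatives, generates a unitary propagator that acts continuously on $\mathcal S$ \cite{Fu,Ya2}. Let $U_0(t,\tau)$ be the propagator of $\frac12D^2+W_0$.

\begin{lemma}\label{lem:smooth}
The operators $U_0(t,\tau)$ are uniformly bounded on $X_\Omega$. For $f\in L^1([0,T];L^2)$,
\begin{equation}\label{smoothing}
\Big\|\int_0^tU_0(t,\tau)f(\tau)\,d\tau\Big\|_\Omega^2\le C\int_0^T\|f(\tau)\|_{\Omega/\kappa}^2\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $w(t)=U_0(t,t_0)\phi$ with $\phi\in\mathcal S$, and let $\nu=\Omega$ or $\nu=1/\Omega$. We claim that for real $b\in S(\nu^2)$ with $\partial_\xi b\in S(\nu^2/\Lambda)$,
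\begin{equation}\label{transport}
\Big|\frac d{dt}\int b\,\Q_w-\int(\xi\cdot\partial_xb)\,\Q_w\Big|\le C\|w\|_\nu^2 .
\end{equation}
Indeed, $\int b\,\Q_w=\langle w,\Op(b*G)w\rangle$ with $G=\pi^{-n}e^{-|z|^2}$. The commutator $i[\frac12D^2,\Op(b*G)]$ has the exact symbol
\[
\xi\cdot\partial_x(b*G)=\big(\xi\cdot\partial_xb-\tfrac12\partial_x\cdot\partial_\xi b\big)*G ,
\]
and $|\partial_x\cdot\partial_\xi b|\le C\nu^2$. Since $\nabla W_0\in S(\Lambda)$, rule (C2) with $N=1$ puts $[W_0,\Op(b*G)]$ in $\Op S(\nu^2)$. Now \eqref{transport} follows from \eqref{form}.

Take first $b=\nu^2$. By \eqref{weights} we have $|\xi\cdot\partial_xb|\le C\nu^2$, so Gronwall's lemma gives $\|w(t)\|_\nu\le C\|\phi\|_\nu$. This proves the first assertion.

Next take $b=\nu^2F$, where
\[
F=\frac1\Lambda\sum_{l=1}^n\xi_l\int_0^{x_l}\jb{x'}^{-2a}\,dx' .
\]
Since $a>\frac12$, we have $F\in S(1)$ and $\partial_\xi F\in S(1/\Lambda)$. Also $|\xi|^2/\Lambda=\Lambda-\jb x^2/\Lambda\ge\jb\xi-\jb x$. Therefore
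\[
\xi\cdot\partial_xF=\sum_l\frac{\xi_l^2}{\jb{x_l}^{2a}\Lambda}-F\,\frac{x\cdot\xi}{\Lambda^2}\ge\kappa^2-C ,
\]
and so $\xi\cdot\partial_xb\ge\nu^2(\kappa^2-C)$. Integration of \eqref{transport} over $[0,T]$ yields
\[
\int_0^T\|w(t)\|_{\kappa\nu}^2\,dt\le C\|\phi\|_\nu^2 .
\]
We use this with $\nu=1/\Omega$ in the inequality
\[
\Big|\Big\langle\phi,\int_0^tU_0(t,\tau)f\,d\tau\Big\rangle\Big|\le\int_0^T\|U_0(\tau,t)\phi\|_{\kappa/\Omega}\,\|f(\tau)\|_{\Omega/\kappa}\,d\tau .
\]
The Cauchy--Schwarz inequality and duality give \eqref{smoothing}.
\end{proof}

\section{The rough part}\label{sec:rough}

Multiplication by $B$ need not be bounded on $X_\Omega$. Its unbounded part, however, involves only a low norm of the state, and it can be placed on the right-hand side of \eqref{smoothing}. Put
\[
\beta=\eps^{r-2}\sum_{j\ge1}\omega(2^j)\,2^{-j(r+1/2)} .
\]

\begin{lemma}\label{lem:rough}
We have $B=R+\Pi$, where $R(t)$ and $\Pi(t)$ are uniformly bounded on $L^2$, and the following hold.
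\begin{itemize}
\item[(i)] $\|Rv\|_\Omega\le C\|v\|_\Omega$.
\item[(ii)] $\|\Pi v\|_{\Omega/\kappa}\le C\beta\|v\|_{(a)}$.
\item[(iii)] If $r$ is an integer, $\sigma=s=r+\frac12$ and $a=1$, then $\|\Pi v\|_{\Omega/\kappa}\le C\|v\|_{(2)}$.
\item[(iv)] If $0\le s\preceq r$, then $\|Bv\|_{(s)}\le C\|v\|_{(s)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $B=R_0+\Pi_0$ with
\[
R_0v=\sum_{j\ge1}B_j(1-P_{\le j-3})v,\qquad\Pi_0v=\sum_{j\ge1}B_jP_{\le j-3}v .
\]
Consider convolutions with kernels $2^{jn}k_j(2^jx)$, where $j\ge-2$ and the $k_j$ are bounded in $\mathcal S$. By Minkowski's inequality they are uniformly bounded in the norms $\|\Omega_1v\|$ and $\|\jb x^av\|$. By \eqref{Bj}, $R_0$ and $\Pi_0$ are therefore bounded on $L^2$ and on $X_{\Omega_1}$.

The operator $R_0$ is also bounded on $X_{\Omega_2}$. To see this, expand its $j$th term as $\sum_{i\ge j-2}B_jP_iv$. The five summands with $i\le j+2$ have Fourier support in $|\xi|\le2^{i+4}$. The others have Fourier support in the annuli $2^{i-2}\le|\xi|\le2^{i+2}$, which have bounded overlap. Since $\omega$ is nondecreasing and $\omega(2\rho)\le2^s\omega(\rho)$,
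\[
\|B_j(1-P_{\le j-3})v\|_{\Omega_2}^2\le C\|B_j\|_{L^\infty}^2\sum_{i\ge-1}\omega(\jb{2^i})^2\|P_iv\|^2\le C\|B_j\|_{L^\infty}^2\|v\|_{\Omega_2}^2 .
\]
The square roots are summable in $j$.

Let $\vartheta=\Omega_2/(\Omega_1+\Omega_2)$, so that $\vartheta\in S(\Omega_2/\Omega)$ and $1-\vartheta\in S(\Omega_1/\Omega)$. Define
\[
\Pi=\Op(\vartheta)\Pi_0,\qquad R=R_0+\Op(1-\vartheta)\Pi_0 .
\]
Rule (C1) gives (i), and it gives $\|\Pi v\|_{\Omega/\kappa}\le C\|\Pi_0v\|_{\Omega_2/\kappa}$.

\smallskip
(ii) The $j$th term of $\Pi_0v$ has Fourier support in $2^{j-2}\le|\xi|\le2^{j+2}$. On such functions the multiplier $\omega(\jb D)\jb D^{-1/2}$ acts as $\omega(2^j)2^{-j/2}$ times a convolution of the kind considered above. By (C3),
\[
\|B_jP_{\le j-3}v\|_{\Omega_2/\kappa}\le C\omega(2^j)2^{-j/2}\|B_j\|_{L^\infty}\|\jb x^av\| .
\]
Sum over $j$ and use \eqref{Bj}.

\smallskip
(iii) Here $\beta$ is infinite, and we use orthogonality. We first show that
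\begin{equation}\label{endpoint}
\|\Pi_0f\|_{H^r}\le C\|f\|_{H^1}.
\end{equation}
There are $\theta_\alpha\in C_c^\infty(\R^n\setminus0)$ with $2^{jr}B_j=\sum_{|\alpha|=r}\theta_\alpha(2^{-j}D)\partial^\alpha W$. Fix $\alpha$, and let $b=\partial^\alpha W\in L^\infty$ and $T_j=\theta_\alpha(2^{-j}D)$. If $t_j$ is the kernel of $T_j$, then
\[
\big(f\,T_jb-T_j(bf)\big)(x)=\int t_j(x')\,b(x-x')\big(f(x)-f(x-x')\big)\,dx' .
\]
This has $L^2$ norm at most $C2^{-j}\|\nabla f\|$, and so does $(f-P_{\le j-3}f)\,T_jb$. By Plancherel's theorem, $\sum_j\|T_j(bf)\|^2\le C\|f\|^2$. Hence
\[
\sum_j4^{jr}\|B_jP_{\le j-3}f\|^2\le C\|f\|_{H^1}^2 ,
\]
and \eqref{endpoint} follows from the bounded overlap of the Fourier supports.

Next, $x_l\Pi_0v=\Pi_0(x_lv)+\sum_jB_j[x_l,P_{\le j-3}]v$. The commutator is a Fourier multiplier of norm $O(2^{-j})$, supported in $|\xi|\le2^{j-2}$. So the last sum has $H^r$ norm at most $C\|v\|$. Since now $\Omega_2/\kappa=\jb x\jb\xi^r$, we obtain
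\[
\|\Pi_0v\|_{\Omega_2/\kappa}\le C\|\Pi_0v\|_{H^r}+C\sum_l\|x_l\Pi_0v\|_{H^r}\le C\|v\|_{(2)} .
\]

\smallskip
(iv) As $B$ is a bounded function, only the $H^s$ norm needs an estimate. If $s<r$, we use the bound on $R_0$ together with $\|\Pi_0v\|_{H^s}\le C\sum_j2^{j(s-r)}\|v\|$. If $s=r$ is an integer, the derivatives of $B$ of order less than $r$ are bounded by \eqref{Bj} and Bernstein's inequality. Those of order $r$ are bounded because $B=W-W_0$. The Leibniz rule then applies.
\end{proof}

We now combine the two lemmas. We allow a lower order term and a source, which will arise from the energy in the next section.

\begin{proposition}\label{prop}
Let $\Gamma(t)$ be a bounded continuous family in $\Op S(1)$. Let $v:[0,T]\to L^2$ be a weakly continuous solution, in the sense of tempered distributions, of
\[
i\partial_tv=(K+\Gamma)v+f .
\]
Put $\mathcal N=\|v(0)\|_\Omega+\sup_t\|f(t)\|_\Omega$.
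\begin{itemize}
\item[(a)] If $\sigma=s\preceq r+\frac12$, then $\|v(t)\|_{(s)}\le C\mathcal N$.
\item[(b)] If $s>\frac52$ and $\frac12<\sigma<r+\frac12$, then $\|v(t)\|_\Omega\le C\big(1+\eps^{2r-3/2-s}\big)\mathcal N$.
\end{itemize}
The constants also depend on the symbol bounds of $\Gamma$.
\end{proposition}

\begin{proof}
Testing the equation against $U_0(\tau,t)\phi$ with $\phi\in\mathcal S$ gives Duhamel's formula
\begin{equation}\label{duhamel}
v(t)=U_0(t,0)v(0)-i\int_0^tU_0(t,\tau)\big((B+\Gamma)v+f\big)\,d\tau .
\end{equation}
We use the following observation. Suppose that $v=v_1-i\int_0^tU_0Av\,d\tau$, where $A(\tau)$ is uniformly bounded on both $L^2$ and $X_\Omega$. Iteration gives a series that converges to $v$ in $L^2$. Its $l$th term has $X_\Omega$ norm at most $\frac{(CT)^l}{l!}\sup\|v_1\|_\Omega$. Hence $\sup\|v\|_\Omega\le C\sup\|v_1\|_\Omega$, with no prior assumption that $v(t)\in X_\Omega$.

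If $\sigma=s\le2$, we can take $A=B+\Gamma$ by Lemma \ref{lem:rough}(iv). This proves (a) for $s\le2$.

In the remaining cases choose $a=\min(\sigma,1)$. By \eqref{weights} and the case just proved, $\|v(t)\|_{(\min(\sigma,2))}\le C\mathcal N$. Take $A=R+\Gamma$, and include the integral of $U_0\Pi v$ in $v_1$. Lemmas \ref{lem:smooth} and \ref{lem:rough}(ii) give
\[
\|v(t)\|_\Omega\le C(1+\beta)\mathcal N .
\]
At the endpoint of (a), Lemma \ref{lem:rough}(iii) gives the bound $C\mathcal N$ instead. Below that endpoint $\beta\le C$. In case (b),
\[
\beta\le\eps^{r-2}\sum_{2\le2^j\le1/\eps}2^{j(s-r-1/2)}+\eps^{r-2+\sigma-s}\sum_{2^j>1/\eps}2^{j(\sigma-r-1/2)}\le C\big(1+\eps^{2r-3/2-s}\big).
\]
If $s=r+\frac12$, the first sum is logarithmic. In that case $r>2$, and the factor $\eps^{r-2}$ absorbs the logarithm.
\end{proof}

\section{The classical limit}\label{sec:limit}

Part (a) of the proposition reaches degree $2r+1$. Part (b) reaches higher degrees, but with a weight that grows too slowly far from the trajectory. We recover the two missing powers by applying (b) to the energy operator acting on the state.

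\begin{theorem}\label{thm:main}
Let $V\in\mathcal V^r$ with $r\ge2$, and let $0<k\preceq2r+4$. For every classical trajectory $c$, every initial state, and all $0\le t\le T$ and $0<\hbar\le1$,
\begin{equation}\label{main}
M_k\big(\psi(t);c(t)\big)\le C\big(1+\hbar^{(4r-3-k)/2}\big)\,M_k\big(\psi(0);c(0)\big).
\end{equation}
In particular, $V$ preserves degree $k$ if $k\le4r-3$ and $k\preceq2r+4$. If $k\preceq2r+1$, the constant is independent of the trajectory. Otherwise it depends on the trajectory only through a bound for $|p(t)|+|\nabla V(q(t))|$ on $[0,T]$.
\end{theorem}

\begin{proof}
Let $s=k/2$. We may assume $u(0)\in\Sigma^s$. If $s\preceq r+\frac12$, the result follows from Proposition \ref{prop}(a) and \eqref{dictionary}.

Otherwise $s>\frac52$. Choose $\sigma=s-2$, so that $\frac12<\sigma\preceq r$. Put $m=(1+\eps\Lambda)^2$. Then
\[
m\,\Omega=\Lambda^s,\qquad\eps^2\Omega\le\Lambda^{s-2}.
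\]
By Proposition \ref{prop}(a) and Lemma \ref{lem:rough}(iv),
\begin{equation}\label{low}
\|u(t)\|_{(2)}+\|u(t)\|_{(s-2)}+\|\eps^2Bu(t)\|_\Omega\le C\|u(0)\|_{(s)} .
\end{equation}

With $L$ from \eqref{L} and a constant $\mu$ to be chosen, define
\[
v=\big(L+\mu(1+\eps^2|x|^2)\big)u .
\]
Since $u(0)\in\Sigma^2$, the state $\psi(0)$ is in the domain of $\hat H$. So $Lu$ is the profile of the solution $(\hat H-H(c))\psi(t)$, and it satisfies \eqref{profile}. By \eqref{low}, $|x|^2u$ is weakly continuous in $L^2$. Commuting $|x|^2$ with $K$ gives
\begin{equation}\label{veq}
(i\partial_t-K)v=Zu,\qquad Z=i\mu\eps^2(x\cdot D+D\cdot x)\in\Op S(m).
\end{equation}

We now express $u$ in terms of $v$. We have $v=\Op(h)u+\eps^2Bu$, where
\[
h=\tfrac12\eps^2|\xi|^2+\eps^2W_0+\eps\big(p\cdot\xi+\nabla V(q)\cdot x\big)+\mu(1+\eps^2|x|^2).
\]
By \eqref{W0} we can fix $\mu$ so large that $h\ge m/C$. Then $h\in S(m)$ and $1/h\in S(1/m)$. Furthermore $\nabla h\in S(\eps(1+\eps\Lambda))\subset S(m/\Lambda)$, and hence $\nabla(1/h)\in S(1/(m\Lambda))$. These bounds are the only place where the trajectory enters. By (C2),
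\[
\Op(1/h)\Op(h)=1-E,\qquad E\in\Op S(\Lambda^{-2}).
\]
Consequently
\begin{equation}\label{inverse}
u=\Op(1/h)v+u_1,\qquad u_1=Eu-\Op(1/h)\,\eps^2Bu .
\end{equation}
By (C1) and \eqref{low}, $\|u_1(t)\|_{(s)}\le C\|u(0)\|_{(s)}$.

Insert \eqref{inverse} into \eqref{veq}. The result is the equation of Proposition \ref{prop}, with $\Gamma=Z\Op(1/h)\in\Op S(1)$ and $f=Zu_1$. Again by (C1) and \eqref{low}, $\mathcal N\le C\|u(0)\|_{(s)}$. Part (b) of the proposition and \eqref{inverse} now give
\[
\|u(t)\|_{(s)}\le C\|v(t)\|_\Omega+\|u_1(t)\|_{(s)}\le C\big(1+\eps^{2r-3/2-s}\big)\|u(0)\|_{(s)} .
\]
Squaring yields \eqref{main}.
\end{proof}

The restriction $k\preceq2r+4$ comes from very large momenta. It disappears if we ask only for the probability of leaving the trajectory. The behaviour of the potential away from the trajectory then becomes irrelevant as well.

\begin{theorem}\label{thm:escape}
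Let $V\in\mathcal V^r$ with $r\ge2$, let $c$ be a classical trajectory, and let $\mathcal U\subset\R^n$ be an open neighbourhood of $q([0,T])$. Let $\hat H'$ be any self-adjoint operator on $L^2(\R^n)$ that agrees with $\hat H$ on $C_c^\infty(\mathcal U)$. Suppose that $\psi(0)$ splits to degree $4r-3$ at $c(0)$, and put $\psi'(t)=e^{-it\hat H'/\hbar}\psi(0)$. Then for every $\delta>0$,
\[
\sup_{0\le t\le T}\int_{|y-c(t)|\ge\delta}Q_{\psi'(t)}(y)\,dy=O\big(\hbar^{2r-3/2}\big).
\]
\end{theorem}

\begin{proof}
Here constants may depend on all the data except $\hbar$. Let $s=2r-\frac32$. Take $\sigma=s$ if $r=2$, and $\sigma=2$ if $r>2$. By Proposition \ref{prop}, the profile of $\psi(t)=e^{-it\hat H/\hbar}\psi(0)$ satisfies $\|u(t)\|_\Omega\le C$. We also have
\begin{equation}\label{far}
(1+\eps\Lambda)^2\le C_\delta\,\eps^s\Omega\qquad\text{for }\eps|z|\ge\delta .
\end{equation}
Chebyshev's inequality proves the assertion for $\psi$. It remains to show that $\|\psi'(t)-\psi(t)\|=O(\eps^s)$.

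Choose $\chi\in C_c^\infty(\mathcal U)$ equal to $1$ near $q([0,T])$. On profiles, $1-\chi$ and $\frac i\hbar[\hat H,\chi]$ have the symbols
\[
1-\chi(q+\eps x)\qquad\text{and}\qquad\nabla\chi(q+\eps x)\cdot(p+\eps\xi).
\]
Both vanish when $\eps|x|$ is small, so they lie in $S(\eps^s\Omega)$ by \eqref{far}. The function $\chi\psi(t)$ is in $H^2$ and has compact support in $\mathcal U$. Hence it lies in the domain of $\hat H'$, and $\hat H'\chi\psi=\hat H\chi\psi$. Duhamel's formula and (C1) give
\[
\|\psi'(t)-\psi(t)\|\le\|(1-\chi)\psi(0)\|+\|(1-\chi)\psi(t)\|+\frac1\hbar\int_0^t\|[\hat H,\chi]\psi\|\,d\tau\le C\eps^s.\qedhere
\]
\end{proof}

\section{Interpretation}\label{sec:interpretation}

Theorem \ref{thm:main} justifies N\"olle's expansion of expectation values up to the preserved degree. Let $k$ be in the range \eqref{range}, and let $\psi(0)$ split to degree $k$. Let $f\in S(\jb y^k)$ be an observable, possibly unbounded, with semiclassical Weyl operator $\hat f$. On profiles, $\hat f$ has the symbol $f(c(t)+\eps z)$. Its Taylor remainder after the terms of degree less than $k$ belongs to $S(\eps^k\Lambda^k)$. Hence \eqref{form} gives
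\[
\langle\hat f\rangle_{\psi(t)}=f(c(t))+\sum_{0<|\alpha|<k}\hbar^{|\alpha|/2}\,\frac{\partial^\alpha f(c(t))}{\alpha!}\,\big\langle u(t),\Op(z^\alpha)u(t)\big\rangle+O(\hbar^{k/2}).
\]
The expectation values are understood as quadratic forms, and those in the sum are bounded uniformly in $\hbar$.

\bigskip

The theorem also applies to ensembles. Let $\hat\rho(0)=\int|\varphi_y\rangle\langle\varphi_y|\,d\mathsf P(y)$ for a probability measure $\mathsf P$, and let $\Phi_t$ be the classical flow. For each $y$, couple the point $\Phi_t(y)$ with the Husimi measure of the evolved state $\varphi_y$. This bounds the Wasserstein distance of order $k$:
\begin{equation}\label{wasserstein}
\mathcal W_k\big(Q_{\hat\rho(t)},(\Phi_t)_*\mathsf P\big)\le C\sqrt\hbar\qquad(1\le k\preceq2r+1).
\end{equation}
If $\mathsf P$ has compact support, all $k\ge1$ in the range \eqref{range} are allowed. For Lipschitz forces, \eqref{wasserstein} raises the order in the theorem of Golse and Paul \cite{GP} from $2$ to $5$. The next section shows that it fails for every order above $5$.

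Our constants depend on the dimension, unlike those of the degree two estimates in \cite{GP,CH}. We also do not claim \eqref{wasserstein} for arbitrary density matrices, which \cite{CH} treats in the smooth case.

\section{Example: Bragg reflection}\label{sec:bragg}

The examples of this section and the next are one-dimensional. They extend to any $n$ by letting $V$ depend on $x_1$ alone, since the solution is then a tensor product.

An isolated jump in the $r$th derivative of the potential reflects an amplitude of order $\hbar^r$ \cite{Be}. A grating tuned to the de Broglie wavelength reflects much more. We place a sequence of such gratings in front of the particle.

\begin{theorem}\label{thm:bragg}
Let $r\ge2$ and $T>0$, and let $\delta(\hbar)>0$ tend to zero as $\hbar\to0$. There are a compactly supported $V\in\mathcal V^r$ and a sequence $\hbar_j\to0$ with the following property. The trajectory from $c(0)=(0,1)$ satisfies $q(t)\ge t/2$, but the solution with $\psi(0)=\varphi_{c(0)}$ satisfies
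\[
\int_{q<0}Q_{\psi(t)}(q,p)\,dq\,dp\ge\delta(\hbar)\,\hbar^{2r-3/2}
\]
for every $t\in(0,T]$ and $\hbar=\hbar_j$, once $j$ is large.
\end{theorem}

\begin{proof}
Fix a nonzero $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$. Let $\ell_j=8^{-j}$ and $\chi_j(x)=\chi(x/\ell_j)$, and put
\[
V=\sum_{j\ge1}V_j,\qquad V_j(x)=2\ell_j\hbar_j^r\,\chi_j(x)\cos(2x/\hbar_j).
\]
We require $\hbar_j\le\ell_j$ and $\hbar_{j+1}\le\hbar_j^2$. Then $|V_j^{(l)}|\le C_l\ell_j\hbar_j^{r-l}$, so $[V_j]_2+[V_j]_r\le C\ell_j$ and $V\in\mathcal V^r$. The supports are disjoint, $V(0)=0$ and $|V|\le\frac14$. Conservation of energy gives $\dot q\ge\frac12$.

Fix $j$, write $\ell=\ell_j$, and regard $\hbar=\hbar_j$ as a small parameter. The constants below may depend on $j$ and $T$, but on none of the $\hbar_i$. Consider two solutions of the free Schr\"odinger equation:
\[
\phi(t,x)=e^{i(x-t/2)/\hbar}\eps^{-1/2}g_t\Big(\frac{x-t}\eps\Big),\qquad
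\eta(t,x)=e^{-i(x+t/2)/\hbar}\zeta_{\hbar t}(x+t).
\]
Here $g_t$ and $\zeta_t$ are the images under $e^{it\partial_x^2/2}$ of $g(x)=\pi^{-1/4}e^{-x^2/2}$ and $\zeta(x)=\chi_j(x/2)$. The solution $\phi$ is the incident packet. The solution $\eta$ moves to the left and will detect the reflected wave.

By Taylor's formula in time, $\zeta_{\hbar t}=\zeta+O(\hbar)$ uniformly, and $\zeta_{\hbar t}$ has $L^2$ norm $O(\hbar^\infty)$ outside the support of $\zeta$. So $\eta(t)$ has $L^2$ norm $O(\hbar^\infty)$ on $\{x\ge4\ell-t\}$. The $V_i$ with $i<j$ are supported in $\{x\ge8\ell\}$, and the sum of those with $i>j$ is bounded by $\hbar^{2r}$. In $L^2$ we therefore have
\begin{align*}
V\eta&=V_j\eta+O(\hbar^{2r}),\quad V\phi=O(\hbar^r)&&(0\le t\le4\ell),\\
V\eta&=O(\hbar^\infty)&&(4\ell\le t\le T).
\end{align*}
By Duhamel's formula, $\psi=\phi+O(\hbar^{r-1})$ for $t\le4\ell$. Moreover $i\hbar\frac d{dt}\langle\eta,\psi\rangle=\langle V\eta,\psi\rangle$ and $\langle\eta(0),\psi(0)\rangle=O(\hbar^\infty)$. For $4\ell\le t\le T$ it follows that
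\[
\langle\eta(t),\psi(t)\rangle=\frac1{i\hbar}\int_0^{4\ell}\langle\eta,V_j\phi\rangle\,d\tau+O(\hbar^{2r-2}).
\]

The oscillating factor in $\bar\eta V_j\phi$ is $2\cos(2x/\hbar)e^{2ix/\hbar}=1+e^{4ix/\hbar}$. Substitute $x=\tau+\eps x'$. The second summand contributes only to the error, because the Fourier transform of $g_\tau$ decays rapidly. Since $\int g_\tau=\int g$ and $\zeta(2\tau)=\chi_j(\tau)$, we find
\[
\langle\eta(\tau),V_j\phi(\tau)\rangle=\ell\,\hbar^{r+1/4}\Big(\chi_j(\tau)^2\int g+O(\eps)\Big).
\]
As $2r-2>r-\frac34$, the main term dominates for small $\hbar$. For $t\ge4\ell$, the function $\eta(t)$ is $O(\hbar^\infty)$ on $\{x\ge0\}$. So there is $\gamma_j>0$ such that
\[
\int_{x<0}|\psi(t,x)|^2\,dx\ge\gamma_j\,\hbar^{2r-3/2}\qquad(4\ell\le t\le T)
\]
whenever $\hbar_j$ is small enough. The position marginal of $Q_\psi$ is the convolution of $|\psi|^2$ with a centered Gaussian. It thus gives at least half this mass to $\{q<0\}$. Finally, choose the $\hbar_j$ successively so small that also $\delta(\hbar_j)\le\gamma_j/2$.
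\end{proof}

The rate in Theorem \ref{thm:escape} therefore cannot be improved by any prescribed factor that tends to zero. The same example gives $M_k\ge(t/2)^k\delta(\hbar)\hbar^{2r-3/2}$, so the power of $\hbar$ in \eqref{main} is optimal too. With $\delta(\hbar)=1/\log(2/\hbar)$, a single potential destroys all degrees $k>4r-3$ at every time in $(0,T]$.

\section{Example: lacunary series and cusps}\label{sec:lacunary}

The bound $k\preceq2r+4$ is also necessary. Suppose that it fails, and put $s=k/2$. Consider
\[
V(x)=\sum_{j\ge1}a_j2^{-jr}\cos(2^jx),
\]
with $a_j=j^{-2}$ if $r$ is an integer and $a_j=1$ otherwise. This Weierstrass series belongs to $\mathcal V^r$. By Parseval's identity it is not in $H^{s-2}((-4,4))$. We claim that for every coherent initial state, every $\hbar$ and every $T>0$,
\[
\sup_{0\le t\le T}M_k\big(\psi(t);c(t)\big)=\infty .
\]
Otherwise $\psi(t)$ is bounded in $H^s$, and by interpolation it is continuous in $H^1$. For small $\tau$, the average $\Psi=\tau^{-1}\int_0^\tau\psi(t)\,dt\in H^s$ then has no zero in $[-4,4]$. The Schr\"odinger equation gives
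\begin{equation}\label{average}
V\Psi=\frac{\hbar^2}2\Delta\Psi+\frac{i\hbar}\tau\big(\psi(\tau)-\psi(0)\big)\in H^{s-2}.
\end{equation}
Since $s-2\ge2$, the space $H^{s-2}((-4,4))$ is an algebra, and it contains $1/\Psi$. So it contains $V$, a contradiction.

\bigskip

The assumption $r\ge2$ is necessary as well. Let $1<r<2$. Let $V$ be compactly supported, equal to $|x|^r$ near $0$, and smooth elsewhere, so that $[V]_r<\infty$. Take $c\equiv0$ and the Gaussian profile $u(0)=g$. Then
\[
u(\eps^{2-r}\tau)=\exp\Big(-i\tau\big(\tfrac12\eps^{2-r}D^2+\eps^{-r}V(\eps x)\big)\Big)g .
\]
As $\eps\to0$, the generators converge to $|x|^r$ on the common core $C_c^\infty$. Hence $u(\eps^{2-r}\tau)\to e^{-i\tau|x|^r}g$ in $L^2$. By Fatou's lemma, for all positive $k$, $T$ and $\tau$,
\[
\liminf_{\hbar\to0}\ \sup_{0\le t\le T}\hbar^{-k/2}M_k\big(\psi(t);0\big)\ge\big\|e^{-i\tau|x|^r}g\big\|_{(k/2)}^2 .
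\]
The unit vectors on the right tend weakly to zero as $\tau\to\infty$, and the embedding $\Sigma^{k/2}\subset L^2$ is compact. So the right-hand side is unbounded in $\tau$, and no degree is preserved.

\section{Example: Kepler orbits in hydrogen}\label{sec:hydrogen}

N\"olle observed that the hydrogen ground state violates his condition. Consider instead a state that splits to all degrees at a point of a Kepler orbit with $|q(t)|\ge3d>0$ on $[0,T]$. Let it evolve to $\psi'(t)$ under $\hat H'=-\frac{\hbar^2}2\Delta-|x|^{-1}$ in $\R^3$. We show that $\psi'(t)$ splits to every degree $k<5$, and that degree $5$ can fail.

\bigskip

Let $2<s<\frac52$. We first check that $e^{-it\hat H'/\hbar}$ is bounded on $\Sigma^s$, in the original coordinates, by a power of $1/\hbar$. In this paragraph only, all bounds may contain such a power. By Hardy's inequality the graph norm of $\hat H'$ is equivalent to the $H^2$ norm. So the group is bounded on $H^2$, and by interpolation on $H^{s-2}$. If $f\in H^2$, then $f/|x|$ is in $H^1$ away from the origin, and in $W^{1,b}$ near it for every $b<\frac32$. By Sobolev embedding, $|x|^{-1}$ maps $H^2$ to $H^{s-2}$. For a solution $w$ with data in $\Sigma^s$, it follows that $\hat H'w(t)$ is bounded in $H^{s-2}$. Then so is $\Delta w(t)$, and $w(t)$ is bounded in $H^s$. For the position weight let $m_N=\jb x^s(1+\jb x/N)^{-s}$ with $N\ge1$. Then $|\nabla m_N|\le sm_N^{1-1/s}$ and $m_N^{1-1/s}\jb\xi\le m_N+\jb\xi^s$. By (C1) and (C3),
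\[
\frac d{dt}\|m_Nw\|^2\le C\|m_Nw\|\,\|m_N^{1-1/s}\nabla w\|\le C\big(\|m_Nw\|^2+\|w\|_{H^s}^2\big),
\]
uniformly in $N$. Gronwall's lemma and $N\to\infty$ complete the check.

Now let $V$ be smooth with bounded derivatives and equal to $-|x|^{-1}$ for $|x|\ge d/2$. By Theorem \ref{thm:main}, the corresponding solution $\psi(t)$ splits to all degrees. Let $\chi$ be smooth, with $\chi=0$ for $|x|\le d$ and $\chi=1$ for $|x|\ge2d$. On profiles, $1-\chi$ and $[\hat H,\chi]$ have symbols in $S((\eps\Lambda)^N)$ for every $N\ge1$. Hence $(1-\chi)\psi$ and $[\hat H,\chi]\psi$ are $O(\hbar^\infty)$ in $\Sigma^s$. This holds for the states as well as their profiles, since the two norms are comparable up to powers of $\hbar$. Duhamel's formula for $\psi'-\chi\psi$ gives $\psi'-\psi=O(\hbar^\infty)$ in $\Sigma^s$. So $\psi'(t)$ splits to degree $2s$.

\bigskip

Suppose finally that the initial state is coherent and that $M_5$ is bounded on $[0,T]$ for some $\hbar$. As in \eqref{average}, the time average $\Psi$ of $\psi'$ satisfies $\Psi/|x|\in H^{1/2}\subset L^3$. But $\psi'$ is continuous in $H^2$, so $\Psi$ is a continuous function with $\Psi(0)\ne0$ for small $\tau$. This is impossible, because $|x|^{-1}$ is not in $L^3$ near the origin.

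\section{Summary}

We have determined how much of the splitting into a classical trajectory and a quantum correction survives when the potential has finitely many derivatives. The table lists the degrees preserved by all potentials of a given regularity. Theorem \ref{thm:main} proves that they are preserved, and Sections \ref{sec:bragg} and \ref{sec:lacunary} show that no others are.

\[
\begin{array}{|c|c|c|}
\hline
\text{Regularity}&\text{Preserved degrees}&\text{Obstruction}\\
\hline
1<r<2&\text{none}&\text{cusp of the potential}\\
r=2&k\le5&\text{Bragg reflection}\\
2<r<7/2&k\le4r-3&\text{Bragg reflection}\\
r\ge7/2,\ r\notin\mathbb N&k<2r+4&\text{unbounded moments}\\
r\ge4,\ r\in\mathbb N&k\le2r+4&\text{unbounded moments}\\
\hline
\end{array}
\]

For every $r\ge2$, a state that splits to degree $4r-3$ leaves its trajectory with probability $O(\hbar^{2r-3/2})$. This bound needs regularity only near the trajectory, and Bragg reflection shows that it is optimal.

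\section*{Appendix A: Symbol calculus}\addcontentsline{toc}{section}{Appendix A: Symbol calculus}

The space $X_m$ is the modulation space $M^2_m$. Density of $\mathcal S$ and duality are proved in \cite[Chapter 11]{Gr}. For the mapping property in (C1), consider the matrix element of $\Op(b)$ between the coherent states at $z$ and $z'$. It is the integral of $b$ against a Gaussian centered at $(z+z')/2$, multiplied by a plane wave of frequency $|z-z'|$. For $b\in S(m')$, integration by parts bounds it by $C_Nm'(z')\jb{z-z'}^{-N}$ for every $N$. The resolution of the identity and Schur's test give (C1).

The symbol of $\Op(b_1)\Op(b_2)$ is the restriction to $z=z'$ of $e^{iA}\big(b_1(z)b_2(z')\big)$, where $A=\frac12(D_\xi\cdot D_{x'}-D_x\cdot D_{\xi'})$. The operators $e^{i\tau A}$, $0\le\tau\le1$, are uniformly bounded on each symbol class \cite[Chapter 4]{Zw}. Taylor's formula in $\tau$, with integral remainder, gives (C2).

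Rule (C3) follows by applying (C1) to $m_1(x)$, to $m_2(D)$, and to their inverses.

\section*{Appendix B: Generalization to long times}\addcontentsline{toc}{section}{Appendix B: Generalization to long times}

Let $V\in\mathcal V^r$, $4<k\preceq2r+1$ and $\lambda>[V]_2^{1/2}$. This includes $k=5$ for every Lipschitz force. We show that
\begin{equation}\label{long}
M_k\big(\psi(t);c(t)\big)\le Ce^{k\lambda t}M_k\big(\psi(0);c(0)\big)\qquad\text{for all }t\ge0,
\end{equation}
with $C$ independent of $t$, $\hbar$, the state and the trajectory.

Let $s=k/2$. Choose $\lambda_0$ with $[V]_2^{1/2}<\lambda_0<\lambda$, and put $\delta=s(\lambda-\lambda_0)/3$. For $A\ge0$ define an equivalent norm on $\Sigma^s$ by
\[
\|v\|_*^2=\int b\,\Q_v+A\|v\|^2,\qquad b=\big(1+\lambda_0^2|x|^2+|\xi|^2\big)^s .
\]
Repeat Sections \ref{sec:smooth} and \ref{sec:rough} with $\sigma=s$, $a=1$, $W_0=P_{\le J}W$ and $B=\sum_{j>J}B_j$. The lemmas remain true with constants that depend on $J$. The proof of Lemma \ref{lem:rough}(i), however, bounds $R$ on $L^2$ and on $\Sigma^s$ by $C\sum_{j>J}\|B_j\|_{L^\infty}$, with $C$ independent of $J$. Fix $J$ so large that $\|Rv\|_*\le\delta\|v\|_*$ for every $A$.

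We next refine \eqref{transport}. By (C2) with $N=2$, the symbol of $i[W_0,\Op(b*G)]$ is $-\nabla W_0\cdot(\partial_\xi b*G)$ modulo $S(\Lambda^{2s-2})$. By \eqref{W0}, this equals $-(\nabla W_0\cdot\partial_\xi b)*G$ modulo $S(\Lambda^{2s-1})$. Since $|\nabla W_0|\le\lambda_0^2|x|+C$,
\[
\xi\cdot\partial_xb-\nabla W_0\cdot\partial_\xi b\le4s\lambda_0^2|x||\xi|\,b^{1-1/s}+C\Lambda^{2s-1}\le2s\lambda_0b+C\Lambda^{2s-1}.
\]
Solutions of the smooth equation therefore obey
\[
\frac d{dt}\int b\,\Q_w\le2(s\lambda_0+\delta)\int b\,\Q_w+C\|w\|^2 .
\]
For large $A$ this gives $\|U_0(t,\tau)v\|_*\le e^{(s\lambda_0+\delta)(t-\tau)}\|v\|_*$ whenever $t\ge\tau$.

Apply \eqref{duhamel} to $u$ on $[t,t+1]$. By Lemmas \ref{lem:smooth} and \ref{lem:rough} and Proposition \ref{prop}(a), the integral containing $\Pi u$ has norm at most $C\|u(t)\|_{(2)}$. Gronwall's lemma gives
\[
\|u(t+1)\|_*\le e^{s\lambda_0+2\delta}\|u(t)\|_*+C\|u(t)\|_{(2)}\le e^{s\lambda}\|u(t)\|_*+C'\|u(t)\| ,
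\]
where the second step uses $s>2$. The constants do not depend on $t$, and $\|u(t)\|$ is conserved. Iteration proves \eqref{long} at integer times, and Theorem \ref{thm:main} covers the times in between.

Thus \eqref{wasserstein} holds for all $t\ge0$ with right-hand side $Ce^{\lambda t}\sqrt\hbar$. For a Lipschitz force, the classical limit holds in $\mathcal W_5$ up to any fixed fraction less than one of the Ehrenfest time $\frac12[V]_2^{-1/2}\log(1/\hbar)$. The inverted oscillator, for which the width of a coherent state grows like $\sqrt\hbar\,\exp([V]_2^{1/2}t)$, shows that this time is optimal.

\end{document}
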